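\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.2cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{thmalpha}{Theorem}
\renewcommand{\thethmalpha}{\Alph{thmalpha}}
\newtheorem{assu}{Assumption}

\newcommand{\MassP}{\mathcal{P}_{\rm m}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\title[The largest fragment by moments]{A moment proof of the asymptotics of the largest fragment in self-similar fragmentations of positive index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{60J80, 60G18, 60F15}
\keywords{Fragmentation process, self-similar, spine, moments}

\begin{document}

\begin{abstract}
Let $X_1(t)=e^{-m_t}$ be the largest fragment at time $t$ of a conservative self-similar fragmentation with index $\alpha>0$. Dyszewski, Johnston, Palau and Prochno determined $m_t$ up to $o(1)$, almost surely, for non-lattice dislocation measures with a regularly varying singularity. We give a short proof of their theorem, based on one moment identity and one supermartingale. It shows that for every non-lattice dislocation measure, almost surely,
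\[
 tX_1(t)^\alpha\sim\min_{n\ge1}\Big(\frac{t^{1/\alpha}\,n!}{\Phi(\alpha)\Phi(2\alpha)\cdots\Phi(n\alpha)}\Big)^{1/n},
\]
where $\Phi$ is the Laplace exponent of the tagged fragment. Regular variation is needed only to evaluate this minimum.
\end{abstract}

\maketitle

\section{Introduction}

A fragmentation process models a mass that falls apart at random, with different pieces evolving independently. The subject goes back to Kolmogorov, Filippov, and Brennan and Durrett \cite{BD}. Its general form is due to Bertoin \cite{B02} and Berestycki \cite{Ber}, and the book \cite{Bbook} is our reference for the basic theory. This article is about how fast the largest piece shrinks when large pieces break faster than small ones.

\subsection{Self-similar fragmentations and their dislocation measures}

Write $\MassP$ for the set of sequences $\mathbf s=(s_1,s_2,\ldots)$ with $s_1\ge s_2\ge\cdots\ge0$ and $\sum_i s_i\le1$. Throughout, $\alpha>0$, and $\nu$ is a nonzero, possibly infinite, measure on $\MassP$. We assume that $\nu$ is carried by $\{\sum_i s_i=1,\ s_1<1\}$ and satisfies
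\begin{equation}\label{eq:int}
 \int_{\MassP}(1-s_1)\,\nu(\dd\mathbf s)<\infty .
\end{equation}
In the \textbf{self-similar fragmentation} with index $\alpha$ and \textbf{dislocation measure} $\nu$, a fragment of size $u$ turns into fragments of sizes $us_1,us_2,\ldots$ at rate $u^\alpha\nu(\dd\mathbf s)$, and there is no erosion. We start from one fragment of size $1$. The ranked sizes at time $t$ are denoted by $X(t)=(X_1(t),X_2(t),\ldots)$, and we put $m_t:=-\log X_1(t)$.

\subsection{Earlier results on the largest fragment}

Bertoin \cite{B03} proved that $m_t\sim\alpha^{-1}\log t$ almost surely, under an additional integrability condition. For splitting into $k$ equal parts, Dyszewski, Gantert, Johnston, Prochno and Schmid \cite{DGJPS} located $m_t$ within the lattice on which it lives. Dyszewski, Johnston, Palau and Prochno \cite{DJPP} then found $m_t$ up to $o(1)$ for a large class of non-lattice measures.

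The proof in \cite{DJPP} starts from lower tail estimates for subordinators, obtained by a change of measure and the Berry--Esseen theorem. A variational problem carries these through the Lamperti time change, and the limit theory of Crump--Mode--Jagers processes supplies the fragments needed for the lower bound. We know of no other proof. The one given here uses none of these tools.

\subsection{Main result}

We use two conditions on $\nu$.

\begin{assu}\label{as:lattice}
The measure $\nu$ is \textbf{non-lattice}: for no $a>0$ is it carried by the sequences whose nonzero terms all satisfy $\log s_i\in a\mathbb Z$.
\end{assu}

\begin{assu}\label{as:rv}
There are $\theta\in[0,1)$ and a function $\ell$, slowly varying at infinity, such that $\nu(1-s_1>\delta)=\delta^{-\theta}\ell(1/\delta)$ for $\delta\in(0,1)$.
\end{assu}

The following is the main theorem of \cite{DJPP}.

\begin{thmalpha}\label{thm:A}
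Under Assumptions \ref{as:lattice} and \ref{as:rv}, $m_t-g(t)\to0$ almost surely as $t\to\infty$, where
\[
 g(t):=\frac1\alpha\Big[\log t-(1-\theta)\log\log t+\log\ell(\log t)+\log\big(\alpha\,\Gamma(1-\theta)(1-\theta)^{1-\theta}\big)\Big].
\]
\end{thmalpha}

When $\theta=0$ and $\nu$ is infinite, \cite{DJPP} imposes a further hypothesis on $\ell$ and describes the correction to $\log t-\log\log t$ implicitly. We do not need that hypothesis. Appendix \ref{sec:app} checks that, when it holds, the implicit description agrees with $g$ up to $o(1)$.

We deduce Theorem \ref{thm:A} from a statement without slowly varying functions. Define
\begin{equation}\label{eq:Phi}
 \Phi(q):=\int_{\MassP}\Big(1-\sum_{i\ge1}s_i^{q+1}\Big)\nu(\dd\mathbf s),\qquad q\ge0,
\end{equation}
and, for integers $k,n\ge1$ and real $h>0$,
\begin{equation}\label{eq:b}
 c_k:=\frac{k}{\Phi(k\alpha)},\qquad a_n:=c_1\cdots c_n,\qquad b(h):=\min_{n\ge1}\,(e^ha_n)^{1/n}.
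\end{equation}

\begin{thmalpha}\label{thm:B}
Under Assumption \ref{as:lattice} alone, $tX_1(t)^\alpha\sim b(\alpha^{-1}\log t)$ almost surely as $t\to\infty$.
\end{thmalpha}

Theorem \ref{thm:B} appears to be new. It covers the case $\theta=1$, which is excluded in \cite{DJPP}, as well as measures with no regular variation.

\subsection{Overview}

Section \ref{sec:ideas} states the two standard facts about fragmentations that we use and outlines the proof. Section \ref{sec:moments} contains the moment computation. The upper and lower bounds are proved in Sections \ref{sec:upper} and \ref{sec:lower}, and Section \ref{sec:proof} derives both theorems from them.

\section{Background and proof ideas}\label{sec:ideas}

\subsection{Branching and the spine}

We work with a version of the process that records which fragments descend from which. In particular $m_t$ is nondecreasing in $t$. The following facts are part of the construction of the process; see \cite{B02} and \cite[Chapter 3]{Bbook}.

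\smallskip
\emph{Branching.} Fix $s\ge0$. There are independent copies $X^{(i)}$ of the fragmentation, independent of its history up to time $s$, such that the descendants at time $s+t$ of the $i$th fragment at time $s$ have sizes $X_i(s)X^{(i)}(X_i(s)^\alpha t)$, for all $t\ge0$.

\smallskip
\emph{The spine.} Let $\xi$ be the subordinator with Laplace exponent $\Phi$. It has no drift and no killing, and its L\'evy measure is $\int\sum_i s_i\delta_{-\log s_i}\,\nu(\dd\mathbf s)$. Put $A(u):=\int_0^ue^{\alpha\xi_r}\dd r$ and define $Z$ by $Z_{A(u)}:=e^{-\xi_u}$. Then for $t\ge0$ and measurable $f\ge0$,
\begin{equation}\label{eq:spine}
 \EE\Big[\sum_{i\ge1}X_i(t)f(X_i(t))\Big]=\EE[f(Z_t)],
\end{equation}
the sum being over the nonzero fragments. Taking $f=1$ shows that $\sum_iX_i(t)=1$ almost surely.

\subsection{Passage times}

A fragment of size $e^{-H}$ is said to have \textbf{height} $H$. For $h\ge0$ let
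\[
 \tau_h:=\sup\{t\ge0:m_t\le h\},\qquad T(h):=e^{-\alpha h}\tau_h .
\]
Since $\tau_h$ is nondecreasing in $h$,
\begin{equation}\label{eq:mono}
 T(h+z)\ge e^{-\alpha z}T(h),\qquad h,z\ge0.
\end{equation}
Suppose that the $i$th fragment at time $s$ has height $H\le h$, and let $\tau^{(i)}$ and $T^{(i)}$ be the passage times of the copy $X^{(i)}$. Branching gives $\tau_h\ge e^{\alpha H}\tau^{(i)}_{h-H}$, that is,
\begin{equation}\label{eq:branch}
 T(h)\ge T^{(i)}(h-H).
\end{equation}

\subsection{Proof outline}

We show that $T(h)\sim b(h)$ almost surely. The key observation is that, once $h$ is integrated out, the moments of $T(h)$ can be computed: the $n$th is $a_ne^{o(n)}$. Now $b(h)$ is the level at which the best Markov bound obtained from the moments $a_n$ equals $e^{-h}$. Thus the upper bound is just Markov's inequality.

For the lower bound, the same moments yield a single height $j\le h$ at which $T(j)$ is nearly $b(h)$ with probability at least $e^{j-h}$. A supermartingale provides about $e^{h-j}$ independent fragments with heights close to $h-j$. By \eqref{eq:branch}, it suffices that one of them succeeds, and a small margin in the exponents makes this very likely.

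Several ingredients have been used before. From \cite{DJPP} we take the reduction to $\tau_h$ and the plan of making many independent attempts. We also take their device of observing each fragment after one unit of its own time and discarding the very small descendants. Identity \eqref{eq:mellin} is a variant of the Carmona--Petit--Yor formula for exponential functionals \cite[Theorem 2]{BY}, and products like $a_n$ describe the typical fragment in \cite{BD,BG}. The largest fragment is compared with power sums in \cite{B03,Dad,Haas}. Lemma \ref{lem:seed} adapts the tilting argument behind the G\"artner--Ellis lower bound. The semigroup argument in Lemma \ref{lem:shift} is classical \cite[Section V.4a]{Feller}, and Lemma \ref{lem:many} combines Kakutani's rule of splitting the largest piece with a Lundberg-type bound.

\section{Spines and moments of passage times}\label{sec:moments}

\subsection{The function $b$}

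The function $\Phi$ is increasing and concave, with $\Phi(0)=0$. Moreover $\Phi(q)/q\to0$ as $q\to\infty$, because $\xi$ has no drift. Hence
\begin{equation}\label{eq:c}
 c_k\to\infty,\qquad\text{and}\qquad 1\le c_l/c_k\le l/k\quad\text{for }k\le l.
\end{equation}
In particular $a_n^{1/n}\to\infty$, so the minimum in \eqref{eq:b} is attained.

\begin{lemma}\label{lem:b}
Any minimiser $n$ in \eqref{eq:b} satisfies $n\ge h$. As $h\to\infty$ we have $b(h)\to\infty$ and $b(h)=O(h)$. Finally,
\begin{equation}\label{eq:breg}
 b(h)\le b(h')\le e^{h'/h-1}\,b(h),\qquad 0<h\le h',
\end{equation}
so that $b(h')\sim b(h)$ whenever $h'\sim h$.
\end{lemma}

\begin{proof}
If $n$ is a minimiser, then $b(h)^{n+1}\le e^ha_{n+1}=b(h)^nc_{n+1}$, so $b(h)\le c_{n+1}$. By \eqref{eq:c},
\[
 e^h=\frac{b(h)^n}{a_n}\le\prod_{k=1}^n\frac{c_{n+1}}{c_k}\le\frac{(n+1)^n}{n!}=\prod_{k=1}^n\Big(1+\frac1k\Big)^k\le e^n .
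\]
Thus $n\ge h$, and $b(h)\ge a_n^{1/n}\to\infty$. Using the same $n$ for $h'$ gives \eqref{eq:breg}. Using $\lceil h\rceil$ in \eqref{eq:b} gives $b(h)\le e\,c_{\lceil h\rceil}\le e\,c_1\lceil h\rceil$.
\end{proof}

\subsection{The moment estimate}

\begin{proposition}\label{prop:moments}
Fix $q>1$ and let $I_n:=\int_0^\infty e^{-qh}\,T(h)^n\,\dd h$. Then $\EE[I_n]$ is finite for every $n\ge1$, and $\EE[I_n]=a_ne^{o(n)}$ as $n\to\infty$. In particular, almost surely every $\tau_h$ is finite.
\end{proposition}

\begin{proof}
Let $p>0$. Substituting $t=A(u)$ and expanding the power $A(u)^{n-1}$, we get
\[
 \int_0^\infty nt^{n-1}Z_t^{p+n\alpha}\,\dd t
 =n!\int_{0<u_1<\cdots<u_n}e^{\alpha(\xi_{u_1}+\cdots+\xi_{u_n})-(p+n\alpha)\xi_{u_n}}\,\dd u_1\cdots\dd u_n .
\]
With $u_0=0$, the exponent equals $-\sum_{k=1}^n(p+(k-1)\alpha)(\xi_{u_k}-\xi_{u_{k-1}})$. The increments are independent, so
\begin{equation}\label{eq:mellin}
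 \int_0^\infty nt^{n-1}\,\EE[Z_t^{p+n\alpha}]\,\dd t=\prod_{k=1}^n\frac{k}{\Phi(p+(k-1)\alpha)}=a_ne^{o(n)}.
\end{equation}
For the last step, note that by monotonicity and concavity $\Phi(p+(k-1)\alpha)/\Phi(k\alpha)$ lies between $1$ and $(p+(k-1)\alpha)/(k\alpha)$, and so tends to $1$.

Now put $r:=q+n\alpha$. Since $\tau_h^n=\int_0^\infty nt^{n-1}\one_{\{m_t\le h\}}\dd t$, Fubini's theorem gives
\[
 I_n=\int_0^\infty e^{-rh}\tau_h^n\,\dd h=\frac1r\int_0^\infty nt^{n-1}X_1(t)^r\,\dd t .
\]
We have $\sum_iX_i(t)^{r+1}\le X_1(t)^r\le\sum_iX_i(t)^r$. Hence, by \eqref{eq:spine},
\[
 \EE[Z_t^r]\le\EE[X_1(t)^r]\le\EE[Z_t^{r-1}].
\]
It remains to apply \eqref{eq:mellin} with $p=q$ and with $p=q-1$.
\end{proof}

\section{The upper bound for passage times}\label{sec:upper}

\begin{proposition}\label{prop:upper}
Almost surely, $\limsup_{h\to\infty}T(h)/b(h)\le1$.
\end{proposition}

\begin{proof}
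Fix $q>1$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $I_n\le n^2\EE[I_n]$ for all large $n$. By \eqref{eq:mono}, for every $h$ and $n$,
\[
 I_n\ge\int_0^\infty e^{-q(h+z)}e^{-n\alpha z}\,T(h)^n\,\dd z=\frac{e^{-qh}T(h)^n}{q+n\alpha}.
\]
Take for $n$ a minimiser in \eqref{eq:b}, so that $n\ge h$. Then, almost surely as $h\to\infty$,
\[
 T(h)\le\big(e^{qh}a_ne^{o(n)}\big)^{1/n}\le e^{q-1+o(1)}\,b(h).
\]
Let $q\downarrow1$ along a sequence.
\end{proof}

\section{The lower bound for passage times}\label{sec:lower}

\begin{proposition}\label{prop:lower}
Under Assumption \ref{as:lattice}, almost surely $\liminf_{h\to\infty}T(h)/b(h)\ge1$.
\end{proposition}

The proof takes three lemmas. The first finds one height at which $T$ has a good chance of being large. The second spreads this over an interval of heights, and the third supplies independent attempts.

\subsection{One favourable height}

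\begin{lemma}\label{lem:seed}
Let $\beta\in(0,1)$. For every sufficiently large $h$ there is $j\in[0,h]$ such that
\[
 \PP[T(j)>\beta b(h)]\ge e^{j-h}.
\]
\end{lemma}

\begin{proof}
Let $Y$ be the value of $T$ at an independent exponential height of rate $2$. Proposition \ref{prop:moments} with $q=2$ says that $\EE[Y^n]=a_ne^{o(n)}$.

Fix $\eta>0$ with $(1-2\eta)/(1+3\eta)>\beta$, and let $n$ be the least integer with $(1+3\eta)c_n\ge b(h)$. As $h\to\infty$, we have $n\to\infty$, and $(1+3\eta)c_n\sim b(h)$ by \eqref{eq:c}. Put
\[
 x:=(1-2\eta)c_n,\qquad z:=(1+2\eta)c_n,\qquad d:=\lfloor\eta n\rfloor .
\]
Considering the cases $Y\le x$, $Y\ge z$ and $x<Y<z$, we see that
\begin{equation}\label{eq:three}
 Y^n\le x^dY^{n-d}+z^{-d}Y^{n+d}+z^n\one_{\{Y>x\}}.
\end{equation}
By \eqref{eq:c}, $(1-\eta)c_n\le c_k\le(1+\eta)c_n$ when $|k-n|\le d$. The first two terms on the right of \eqref{eq:three} therefore have expectations at most
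\[
 \Big(\frac{1-2\eta}{1-\eta}\Big)^da_ne^{o(n)}\qquad\text{and}\qquad\Big(\frac{1+\eta}{1+2\eta}\Big)^da_ne^{o(n)}.
\]
Both are exponentially smaller than $\EE[Y^n]$. Since $a_n\ge e^{-h}b(h)^n$ by \eqref{eq:b}, it follows that
\[
 \PP[Y>x]\ge z^{-n}a_ne^{o(n)}\ge e^{-h}\,(b(h)/z)^n\,e^{o(n)} .
\]
Here $b(h)/z\to(1+3\eta)/(1+2\eta)>1$, and eventually $x>\beta b(h)$. So for large $h$ we have $\PP[Y>\beta b(h)]>2e^{-h}$, which reads
\[
 \int_0^\infty2e^{-2j}\,\PP[T(j)>\beta b(h)]\,\dd j>\int_0^\infty2e^{-2j}\,e^{j-h}\,\dd j .
\]
Some $j\ge0$ must then satisfy the claimed inequality, and $j\le h$ because probabilities are at most $1$.
\end{proof}

\subsection{An interval of favourable heights}

This is the only step that uses Assumption \ref{as:lattice}.

\begin{lemma}\label{lem:shift}
For all $\eps,M>0$ there are $K\ge M$ and $p>0$ such that
\[
 \PP[T(j+z)>e^{-\alpha\eps}y]\ge p\,\PP[T(j)>y]\qquad\text{for all }j,y\ge0\text{ and }z\in[K-M,K].
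\]
\end{lemma}

\begin{proof}
Let $S$ be the union of the supports of the variables $\xi_u$, $u\ge0$. It contains $0$ and is closed under addition. It lies in no lattice $a\mathbb Z$, since the L\'evy measure of $\xi$ is carried by none. The group $S-S$ is therefore dense in $\mathbb R$, and we can find $v,v+d\in S$ with $0<d<\eps/2$. Then $S$ contains the progressions $\{nv+kd:0\le k\le n\}$. As soon as $nd\ge v$, each of them reaches the start of the next. Hence there is $k_0\ge0$ such that $S$ meets $B_k:=(k\eps/2,(k+1)\eps/2)$ for all $k\ge k_0$.

The process $-\log Z$ is right-continuous and has the same range as $\xi$. So for $k\ge k_0$ there is a rational time $t_k$ with $p_k:=\PP[-\log Z_{t_k}\in B_k]>0$. By \eqref{eq:spine}, with probability at least $p_k$ some fragment at time $t_k$ has its height in $B_k$.

Take $K:=M+\eps+k_0\eps/2$ and $p:=\min\{p_k:k_0\le k\le2K/\eps\}$. For $z\in[K-M,K]$, the interval $[z-\eps,z]$ contains some $B_k$ with $k$ in this range. Let $i$ be the first fragment at time $t_k$ with height $H\in B_k$, if there is one. By \eqref{eq:branch} and \eqref{eq:mono},
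\[
 T(j+z)\ge T^{(i)}(j+z-H)\ge e^{-\alpha\eps}\,T^{(i)}(j).
\]
Given the history up to time $t_k$, the variable $T^{(i)}(j)$ has the law of $T(j)$, and the lemma follows.
\end{proof}

\subsection{Many independent attempts}

\begin{lemma}\label{lem:many}
For all $\kappa,\delta\in(0,1)$ there are $M>0$ and an event $E$ with $\PP[E]\ge1-\delta$ such that, whenever $k>0$, $h\ge k+M$ and $y\ge0$,
\[
 \PP\big[E\cap\{T(h)\le y\}\big]\le\exp\Big(-\tfrac12e^{\kappa k}\inf_{H\in[k,k+M]}\PP[T(h-H)>y]\Big).
\]
\end{lemma}

\begin{proof}
Define $\lambda>0$ by $e^{-\lambda/2}=\delta$, and let $\Omega_M:=\sum_iX_i(1)^\kappa\one_{\{X_i(1)\ge e^{-M}\}}$. As $M\to\infty$, this increases to $\sum_iX_i(1)^\kappa\ge1$. The inequality is strict unless $X_1(1)=1$, and by \eqref{eq:spine} that event has probability $\PP[\xi_1=0]<1$. By dominated convergence we can fix $M$ with $\EE[e^{-\lambda\Omega_M}]\le e^{-\lambda}$. Jensen's inequality then gives
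\begin{equation}\label{eq:jensen}
 \EE[e^{-\lambda x\Omega_M}]\le e^{-\lambda x},\qquad 0\le x\le1.
\end{equation}

We explore the fragmentation by means of finite lists $\mathcal L_0,\mathcal L_1,\ldots$. Each entry is a fragment observed at some time, and $\mathcal L_0$ consists of the initial fragment at time $0$. To obtain $\mathcal L_{n+1}$ from $\mathcal L_n$, remove an entry of least height $H$, breaking ties by a fixed rule. Let it evolve for a further time $e^{\alpha H}$, which is time $1$ for its own copy of $X$. Then add those of its descendants whose height is at most $H+M$; there are at most $e^M$ of them. An empty list stays empty. Let $\mathcal G_n$ be the information revealed in the first $n$ steps. By branching and induction, given $\mathcal G_n$ the entries $v\in\mathcal L_n$ carry independent copies $X^{(v)}$ of $X$. Writing $H_v$ for the height of $v$ and iterating \eqref{eq:branch}, we have
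\begin{equation}\label{eq:list}
 T(h)\ge T^{(v)}(h-H_v)\qquad\text{whenever }H_v\le h.
\end{equation}

Let $W_n:=\sum_{v\in\mathcal L_n}e^{-\kappa H_v}$, so that $W_0=1$. Each step replaces one term $x\le1$ of this sum by $x$ times an independent copy of $\Omega_M$. By \eqref{eq:jensen}, $e^{-\lambda W_n}$ is a supermartingale. The maximal inequality shows that
\[
 E:=\{W_n\ge\tfrac12\text{ for all }n\}\qquad\text{satisfies}\qquad\PP[E^c]\le e^{\lambda/2}e^{-\lambda}=\delta .
\]

Let $N$ be the first $n$ for which $\mathcal L_n$ has no entry of height below $k$. This stopping time is almost surely finite. Indeed, each entry gives rise to finitely many new ones, which are observed at least one time unit later. So only finitely many entries are observed by time $\tau_k<\infty$, and all the others have height above $k$.

Every entry of $\mathcal L_N$ came from an entry of height below $k$, so its height lies in $[k,k+M]$. On the event $\{W_N\ge\frac12\}$, which belongs to $\mathcal G_N$ and contains $E$, the list $\mathcal L_N$ therefore has at least $\frac12e^{\kappa k}$ entries. By \eqref{eq:list}, $T(h)\le y$ forces $T^{(v)}(h-H_v)\le y$ for each of them. These events are independent given $\mathcal G_N$, and the inequality $1-u\le e^{-u}$ finishes the proof.
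\end{proof}

\subsection{Proof of Proposition \ref{prop:lower}}

Fix $0<\beta<\kappa<1$ and $\eps,\delta\in(0,1)$. Take $M$ and $E$ from Lemma \ref{lem:many}, and then $K$ and $p$ from Lemma \ref{lem:shift}. Let $h$ be large and put $y:=\beta b(\beta h)$. Lemma \ref{lem:seed}, applied at $\beta h$, gives $j\in[0,\beta h]$ with $\PP[T(j)>y]\ge e^{j-\beta h}$.

Set $k:=h-j-K$. Then $k>0$ for large $h$, and $h\ge k+M$. For $H\in[k,k+M]$ we have $h-H\in j+[K-M,K]$, so Lemma \ref{lem:shift} gives $\PP[T(h-H)>e^{-\alpha\eps}y]\ge pe^{j-\beta h}$. By Lemma \ref{lem:many},
\[
 \PP\big[E\cap\{T(h)\le e^{-\alpha\eps}\beta b(\beta h)\}\big]
 \le\exp\Big(-\frac p2\,e^{\kappa(h-j-K)+j-\beta h}\Big)
 \le\exp\Big(-\frac p2\,e^{(\kappa-\beta)h-K}\Big).
\]
The right side is summable over $h\in\eps\mathbb N$. We apply the Borel--Cantelli lemma, and use \eqref{eq:mono} and \eqref{eq:breg} to pass to all real $h$. This shows that, almost surely on $E$,
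\[
 \liminf_{h\to\infty}\frac{T(h)}{b(h)}\ge e^{-2\alpha\eps}\,\beta\,e^{1-1/\beta}.
\]
As $\delta$ is arbitrary, this bound holds almost surely. Let $\eps\downarrow0$ and $\beta\uparrow1$ along sequences. \qed

\section{Proofs of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Propositions \ref{prop:upper} and \ref{prop:lower}, almost surely $T(h)\sim b(h)$. On this event $\tau_h$ is finite and tends to infinity, so the same is true of $m_t$. For $\eps>0$ and large $t$ we have $\tau_{m_t-\eps}\le t\le\tau_{m_t}$, that is,
\[
 e^{-\alpha\eps}\,T(m_t-\eps)\le te^{-\alpha m_t}\le T(m_t).
\]
By Lemma \ref{lem:b} it follows that $te^{-\alpha m_t}\sim b(m_t)$. Since $\log b(m_t)=O(\log m_t)$, taking logarithms gives $m_t\sim\alpha^{-1}\log t$. Hence $b(m_t)\sim b(\alpha^{-1}\log t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
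It remains to evaluate $b$ under Assumption \ref{as:rv}. As $s_i\le1/2$ for $i\ge2$, we have $\sum_{i\ge2}s_i^{q+1}\le2^{-q}(1-s_1)$. So by \eqref{eq:int} and Fubini's theorem,
\[
 \Phi(q)=(q+1)\int_0^\infty e^{-(q+1)x}\,\nu(s_1<e^{-x})\,\dd x+O(2^{-q}).
\]
Assumption \ref{as:rv} gives $\nu(s_1<e^{-x})\sim x^{-\theta}\ell(1/x)$ as $x\downarrow0$. By Karamata's Abelian theorem \cite[Sections 1.5 and 1.7]{BGT}, a nonincreasing nonnegative function with this behaviour, where $\theta<1$, has Laplace transform asymptotic to $\Gamma(1-\theta)q^{\theta-1}\ell(q)$ as $q\to\infty$. Thus $\Phi(q)\sim\Gamma(1-\theta)q^\theta\ell(q)$, and
\begin{equation}\label{eq:cn}
 c_n\sim\frac{n^{1-\theta}}{\alpha^\theta\,\Gamma(1-\theta)\,\ell(n)}.
\end{equation}

Put $h_n:=\log(c_n^n/a_n)$. By \eqref{eq:cn},
\[
 \frac{h_n}{n}=\int_0^1\log\frac{c_n}{c_{\lceil nx\rceil}}\,\dd x\longrightarrow(1-\theta)\int_0^1\log\frac1x\,\dd x=1-\theta,
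\]
where dominated convergence applies because \eqref{eq:c} places the integrand in $[0,\log(1/x)]$. Since $(c_k)$ is nondecreasing, $k\mapsto c_n^k/a_k$ is largest at $k=n$, where it equals $e^{h_n}$. In other words $c_n\le(e^{h_n}a_k)^{1/k}$ for all $k$, with equality at $k=n$. Hence $b(h_n)=c_n$.

Now choose $n:=\lceil\log t/(\alpha(1-\theta))\rceil$, so that $h_n\sim\alpha^{-1}\log t$. Theorem \ref{thm:B}, Lemma \ref{lem:b} and \eqref{eq:cn} give, almost surely,
\[
 te^{-\alpha m_t}\sim c_n\sim\frac{(\log t)^{1-\theta}}{\alpha\,\Gamma(1-\theta)(1-\theta)^{1-\theta}\,\ell(\log t)}.
\]
Taking logarithms, we obtain $m_t-g(t)\to0$.
\end{proof}

\appendix
\section{The implicit correction when $\theta=0$}\label{sec:app}

Let $\theta=0$ and let $\nu$ be infinite. In this case \cite{DJPP} assumes that $\ell(x)\sim\ell_1(x):=\int_1^x\ell_0(y)\,\dd y/y$ for some slowly varying $\ell_0$. The centring there is $\alpha^{-1}[\log t-\log\log t+\log\alpha-\log G(\log t)]$, where $J$, $L$ and $G$ are slowly varying functions with
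\[
 J(s)\sim\ell_0(sJ(s)),\qquad L(s)=\ell(sJ(s)),\qquad G(h)L(hG(h))\sim1 .
\]
The next lemma shows that this centring is $g(t)+o(1)$.

\begin{lemma}
In this setting $1/G(h)\sim\ell(h)$ as $h\to\infty$.
\end{lemma}

\begin{proof}
Put $s:=hG(h)$ and $q:=sJ(s)$, both of which tend to infinity. The defining relations say that $1/G(h)\sim\ell(q)$ and $J(s)\sim\ell_0(q)$. Hence $h/q\sim\ell_1(q)/\ell_0(q)$. This ratio tends to infinity, because $\ell_1(q)\ge\int_{q/C}^q\ell_0(y)\,\dd y/y\sim\ell_0(q)\log C$ for each $C>1$. Potter's bound \cite[Theorem 1.5.6]{BGT} gives $\ell_0(y)\le2\ell_0(q)(y/q)^{1/2}$ for $y\ge q$ and $q$ large. Therefore
\[
 0\le\ell_1(h)-\ell_1(q)\le4\ell_0(q)(h/q)^{1/2}\sim4\big(\ell_0(q)\ell_1(q)\big)^{1/2}=o(\ell_1(q)).
\]
It follows that $\ell(h)\sim\ell(q)\sim1/G(h)$.
\end{proof}

\end{document}
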